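\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Sharper bounds for a hypergraph bipartite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{2,t}^{(r)}$ be the $r$-uniform hypergraph with hyperedges $\{a\}\cup Y_i$ and $\{b\}\cup Y_i$, $1\le i\le t$, where $\{a,b\},Y_1,\dots,Y_t$ are pairwise disjoint. Mubayi and Verstra\"ete introduced $g(t)=\lim_{n\to\infty}\ex(n,K_{2,t}^{(3)})/\binom n2$ and showed that $g(t)\ge(2t-1)/3$. The upper bound $O(t\log t)$ of Ergemlidze, Jiang and Methuku was reduced to $O(t)$ by Brada\v c, Gishboliner, Janzer and Sudakov.

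We prove that $\ex(n,K_{2,t}^{(3)})\le\frac{7t+2}{8}\binom n2$ for all $n$ and all $t\ge2$, and that the bound of Mubayi and Verstra\"ete is not tight for any $t\ge3$. As $t\to\infty$, our results give
\[\left(\tfrac9{11}-o(1)\right)t\le g(t)\le\left(\tfrac78+o(1)\right)t.\]
We also find the growth rate in $t$ for all uniformities in which it was unknown. For odd $r\ge5$ and large $n$ we show that $\ex(n,K_{2,t}^{(r)})=\Theta_r(\sqrt t\,n^{r-1})$, whereas the growth is linear in $t$ for every other $r\ge3$.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (an \emph{$r$-graph}) $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. This paper concerns the following analogue of the complete bipartite graph.

\begin{definition}
Let $X,Y_1,\dots,Y_t$ be pairwise disjoint sets with $|X|=s$ and $|Y_i|=r-1$. The $r$-graph $K_{s,t}^{(r)}$ has the hyperedges $\{x\}\cup Y_i$, where $x\in X$ and $1\le i\le t$.
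\end{definition}

The subject goes back to Erd\H os \cite{Erdos}, who asked how large an $r$-graph can be if no two disjoint pairs of hyperedges have the same union. For $r=3$ this is the problem of finding $\ex(n,K_{2,2}^{(3)})$. F\"uredi \cite{Furedi} proved that the answer has order $n^{r-1}$, and his constant was lowered in \cite{MV,PV}. Recently Huang, Ma and Yang \cite{HMY} solved the problem for $r\ge4$ and large $n$. Zhang \cite{Zhang} then proved $\ex(n,K_{2,2}^{(3)})\le\binom n2$, which is tight for infinitely many $n$.

Larger values of $t$ were first considered by Mubayi and Verstra\"ete \cite{MV}. They observed that the limit $g(t):=\lim_{n\to\infty}\ex(n,K_{2,t}^{(3)})/\binom n2$ exists, and proved
\begin{equation}\label{eq:MV}
\frac{2t-1}{3}\le g(t)\le t^4.
\end{equation}
Their construction puts a complete $3$-graph on each block of a Steiner system with blocks of size $2t+1$. By Zhang's theorem it is optimal for $t=2$. Ergemlidze, Jiang and Methuku \cite{EJM} showed that $\ex(n,K_{2,t}^{(3)})\le(15t\log t+40t)n^2$. Brada\v c, Gishboliner, Janzer and Sudakov \cite{BGJS} removed the logarithm, obtaining $\ex(n,K_{2,t}^{(3)})\le Ctn^2$ for an absolute constant $C$ that they did not optimize. To our knowledge, this bound and the lower bound in \eqref{eq:MV} are the best known for large $t$. We improve both.

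\begin{thm}\label{thm:upper}
For all $n$ and all $t\ge2$,
\[\ex(n,K_{2,t}^{(3)})\le\frac{7t+2}{8}\binom n2.\]
\end{thm}

In view of the case $t=2$, one might expect that $g(t)=(2t-1)/3$ in general. This fails for every other $t$.

\begin{thm}\label{thm:lower}
We have $g(t)>\frac{2t-1}{3}$ for every $t\ge3$. Moreover, $g(t)\ge\left(\frac9{11}-o(1)\right)t$ as $t\to\infty$.
\end{thm}

For large $t$, the two theorems determine $g(t)$ up to a factor smaller than $1.07$. We do not find its exact asymptotics.

Ergemlidze, Jiang and Methuku also asked how $\ex(n,K_{2,t}^{(r)})$ depends on $t$ in higher uniformities. It is shown in \cite{BGJS} that $\ex(n,K_{2,t}^{(r)})=O(tn^{r-1})$ for all $r$, and that this is the right order when $r$ is even. For odd $r\ge5$, Ma and Yang \cite{MY} improved the exponent of $n$ in the bound of \cite{BGJS} for $K_{s,t}^{(r)}$ with $s\ge3$. No such improvement is possible for $s=2$, since the hyperedges through one vertex give $\ex(n,K_{2,t}^{(r)})\ge\binom{n-1}{r-1}$. We settle the dependence on $t$ in this remaining case.

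\begin{thm}\label{thm:odd}
For every odd $r\ge5$ there is $c_r>0$ such that, for all $t\ge2$ and $n\ge n_0(r,t)$,
\[c_r\sqrt t\,n^{r-1}\le\ex(n,K_{2,t}^{(r)})\le\left(2\sqrt{rt}+5\right)n^{r-1}.\]
\end{thm}

\textbf{Notation.} We identify a hypergraph with its set of hyperedges, and write $xyz$ for $\{x,y,z\}$ and $E-a$ for $E\setminus\{a\}$. Given an $r$-graph $H$ and an $(r-1)$-set $e$, let $N(e)=\{v: e\cup\{v\}\in H\}$ and $d(e)=|N(e)|$. The \emph{common link} $L(a,b)$ of distinct vertices $a,b$ consists of the $(r-1)$-sets $e$ with $a,b\in N(e)$. Thus $H$ is $K_{2,t}^{(r)}$-free if and only if every common link has matching number at most $t-1$.

\section{Proof of Theorem \ref{thm:upper}: the upper bound for triple systems}

Throughout this section $k=t-1$, and $H$ is a $K_{2,t}^{(3)}$-free $3$-graph on $n$ vertices. Each pair of vertices will distribute weight to the hyperedges containing it and to the hyperedges forming its common link. Zhang \cite{Zhang} uses charges of these two kinds for $t=2$, and weighting by reciprocals of codegrees is also central to \cite{BGJS}. We add a third weight, which counts $4$-cycles in links.

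\subsection{Weighting a graph with no large matching}

Part (b) of the next lemma is close to the local fractional Vizing theorem of Kelly and Postle \cite{KP}.

\begin{lemma}\label{lem:graph}
Let $L$ be a graph with matching number at most $k$. There are numbers $c(x)\in[0,1]$ for the vertices of $L$, and $\gamma(x,y)\in[0,1]$ for the ordered pairs of adjacent vertices, such that
\begin{enumerate}
\item[(a)] $\gamma(x,y)+\gamma(y,x)\ge1$ for every edge $xy$;
\item[(b)] $\sum_{(x,y)}\gamma(x,y)/(\deg(x)+1)\le k$;
\item[(c)] $\sum_xc(x)\le k$, and $\sum_{x:\,xy\in L}\gamma(x,y)\le k$ for every vertex $y$;
\item[(d)] $c(x)c(x')+2\gamma(y,x)\ge1$ whenever $x$ and $x'$ are neighbors of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Tutte--Berge formula \cite{Berge}, there is a vertex set $S$ with $|S|+\sum_C\lfloor|C|/2\rfloor\le k$, where $C$ runs over the components of $L-S$. Let $U$ be the union of the components with at least two vertices, and put
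\[
c(x)=\begin{cases}1&x\in S,\\ 1/3&x\in U,\\ 0&\text{otherwise,}\end{cases}
\qquad
\gamma(x,y)=\begin{cases}1/2&x,y\in U,\\ c(x)&\text{otherwise.}\end{cases}
\]
Every edge meets $S$ or lies in $U$, which gives (a).

In (b), each $x\in S$ contributes at most $1$. If $x$ lies in a component $C\subseteq U$ and has $i$ neighbors in $C$ and $j$ in $S$, then it contributes
\[\frac{i/2+j/3}{i+1+j}\le\max\left\{\frac{i}{2(i+1)},\frac13\right\}\le\frac{\lfloor|C|/2\rfloor}{|C|}.\]
Summing over $x$ proves (b).

The first part of (c) holds because $|C|/3\le\lfloor|C|/2\rfloor$ for $|C|\ge2$. It implies the second part when $y\notin U$. If $y\in C\subseteq U$, the sum in question is at most $|S|+(|C|-1)/2\le k$.

Finally, (d) is clear if $y\in S$ or $x,y\in U$. If $y\in U$ and $x\in S$, then $c(x)c(x')\ge1/3$ and $\gamma(y,x)=1/3$. If $y\notin S\cup U$, then $x,x'\in S$.
\end{proof}

\subsection{The three weights}

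Apply Lemma \ref{lem:graph} to every common link $L(a,b)$, and call the resulting functions $c_{ab}$ and $\gamma_{ab}$. Write $\deg_{ab}$ for the degree in $L(a,b)$. For $xy\in L(a,b)$, let
\[w_{ab}(xy)=\frac{\gamma_{ab}(x,y)}{\deg_{ab}(x)+1}+\frac{\gamma_{ab}(y,x)}{\deg_{ab}(y)+1}.\]
For a hyperedge $E$ and $a\in E$, define
\[W_a(E)=\sum_{b\in N(E-a)\setminus\{a\}}w_{ab}(E-a),\qquad W(E)=\sum_{a\in E}W_a(E),\qquad s(E)=\sum_{a\in E}\frac1{d(E-a)+1}.\]
Next, fix a labeling $E=xyz$ in which $d(yz)\le d(xy),d(xz)$. For $x'\in N(yz)\setminus\{x\}$ let
\[R_y(x')=\sum_{z'\ne z:\ yz'\in L(x,x')}c_{zz'}(x)\,c_{zz'}(x'),\]
and define $R_z(x')$ by interchanging $y$ and $z$. The third weight is
\[R(E)=\sum_{x'\in N(yz)\setminus\{x\}}\Big(\gamma_{xx'}(y,z)R_y(x')+\gamma_{xx'}(z,y)R_z(x')\Big).\]

\begin{claim}\label{cl:sums}
We have
\[\sum_{E\in H}W(E)\le2k\binom n2,\qquad\sum_{E\in H}s(E)\le\binom n2,\qquad\sum_{E\in H}R(E)\le2k^3\binom n2.\]
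\end{claim}

\begin{proof}
By (b), each ordered pair $(a,b)$ contributes at most $k$ to the first sum. Each pair contributes less than $1$ to the second.

Every term of the third sum has the form $\gamma_{xx'}(y,z)c_{zz'}(x)c_{zz'}(x')$ for an ordered tuple $(x,x',y,z,z')$ with $yz\in L(x,x')$, and no tuple occurs twice. Fix $(z,z')$, and sum first over $y$, then over $x$ and $x'$. By (c) the result is at most $k^3$.
\end{proof}

\subsection{Every hyperedge has large weight}

\begin{lemma}\label{lem:local}
Every $E\in H$ satisfies
\[\Phi(E):=W(E)+\frac{R(E)}{16k^2}+\frac{8k+78}{25}\,s(E)\ge\frac{14}5.\]
\end{lemma}

\begin{proof}
Let $E=xyz$ be labeled as above. Put $A=d(xy)+1$, $B=d(xz)+1$ and $D=d(yz)+1$, so that $A,B\ge D$ and $s(E)=1/A+1/B+1/D$. In what follows $x'$, $y'$, $z'$ range over $N(yz)\setminus\{x\}$, $N(xz)\setminus\{y\}$, $N(xy)\setminus\{z\}$, respectively. Let
\[Q_y=\min\Big\{A,\ 2\sum_{z'}\gamma_{zz'}(y,x)\Big\},\qquad Q_z=\min\Big\{B,\ 2\sum_{y'}\gamma_{yy'}(z,x)\Big\}.\]

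We first bound $W_z$ and $W_y$. There are $A-2$ choices of $z'$, and each has $\deg_{zz'}(x)+1\le B$ and $\deg_{zz'}(y)+1\le D$. So (a) gives $w_{zz'}(xy)\ge\frac1B+\gamma_{zz'}(y,x)\left(\frac1D-\frac1B\right)$. Summing over $z'$, and arguing in the same way for $y'$, we get
\begin{equation}\label{eq:Wyz}
W_z(E)\ge\frac{A-2}B+\frac{Q_y}2\left(\frac1D-\frac1B\right),\qquad
W_y(E)\ge\frac{B-2}A+\frac{Q_z}2\left(\frac1D-\frac1A\right).
\end{equation}

To bound $W_x$, fix $x'$. If $z'\ne z$ is a neighbor of $y$ in $L(x,x')$, then $x$ and $x'$ are neighbors of $y$ in $L(z,z')$. By (d), $1\le c_{zz'}(x)c_{zz'}(x')+2\gamma_{zz'}(y,x)$. Sum this over all such $z'$. Since also $\deg_{xx'}(y)+1\le A$, we obtain
\[\deg_{xx'}(y)+1\le2+Q_y+R_y(x'),\quad\text{and likewise}\quad\deg_{xx'}(z)+1\le2+Q_z+R_z(x').\]
Let $\zeta$ be a parameter with $0<\zeta\le\min\{D/(4k),3/5\}$, and put $\sigma=\zeta/D$. Set
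\[\beta_y=\frac1D\sum_{x'}\gamma_{xx'}(y,z),\qquad\beta_z=\frac1D\sum_{x'}\big(1-\gamma_{xx'}(y,z)\big),\]
so that $\beta_y,\beta_z\ge0$ and $\beta_y+\beta_z\le1$. In $w_{xx'}(yz)$, replace $\gamma_{xx'}(z,y)$ by $1-\gamma_{xx'}(y,z)$, which is no larger. Then apply $1/u\ge2\sigma-\sigma^2u$ to both denominators. Summing over the $D-2$ choices of $x'$ gives
\begin{equation}\label{eq:Wx}
W_x(E)\ge(D-2)(2\sigma-2\sigma^2)-\frac{\zeta^2}D(\beta_yQ_y+\beta_zQ_z)-\sigma^2R(E).
\end{equation}
Here $\sigma^2\le1/(16k^2)$, and
\[(D-2)(2\sigma-2\sigma^2)\ge2\zeta-\frac{4\zeta+2\zeta^2}D\ge2\zeta-\frac{78}{25D}.\]
The term $\frac{78}{25}s(E)$ in $\Phi(E)$ is at least $\frac2A+\frac2B+\frac{78}{25D}$. Hence \eqref{eq:Wyz} and \eqref{eq:Wx} yield
\begin{equation}\label{eq:Phi}
\Phi(E)\ge\frac AB+\frac BA-\varepsilon_y-\varepsilon_z+2\zeta+\frac{8k}{25}s(E),
\end{equation}
where
\[\varepsilon_y=\frac{Q_y}D\left(\beta_y\zeta^2-\frac12\Big(1-\frac DB\Big)\right),\qquad
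\varepsilon_z=\frac{Q_z}D\left(\beta_z\zeta^2-\frac12\Big(1-\frac DA\Big)\right).\]

\emph{Case 1: $A,B\ge2D$.} Take $\zeta=\min\{D/(4k),1/2\}$. Then $\varepsilon_y,\varepsilon_z\le0$. If $\zeta=1/2$, then \eqref{eq:Phi} gives $\Phi(E)\ge3$. Otherwise $s(E)\ge1/D=1/(4k\zeta)$, so
\[\Phi(E)\ge2+2\zeta+\frac2{25\zeta}\ge\frac{14}5.\]

\emph{Case 2: $\min\{A,B\}<2D$.} Take $\zeta=\min\{D/(4k),3/5\}$. As $\beta_y\zeta^2\le1/2$, we have $\varepsilon_y\le\frac{Q_y}B\beta_y\zeta^2\le\frac AB\beta_y\zeta^2$. Similarly $\varepsilon_z\le\frac BA\beta_z\zeta^2$. Therefore
\[\frac AB+\frac BA-\varepsilon_y-\varepsilon_z\ge2\sqrt{(1-\beta_y\zeta^2)(1-\beta_z\zeta^2)}\ge2\sqrt{1-\zeta^2}\ge2-\frac23\zeta,\]
where the last step uses $\zeta\le3/5$. If $\zeta=3/5$, then \eqref{eq:Phi} gives $\Phi(E)\ge2+\frac43\zeta=\frac{14}5$. Otherwise $s(E)\ge3/(2D)=3/(8k\zeta)$, so
\[\Phi(E)\ge2+\frac43\zeta+\frac3{25\zeta}\ge\frac{14}5.\qedhere\]
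\end{proof}

\subsection{Putting it all together}

Summing Lemma \ref{lem:local} over all hyperedges and using Claim \ref{cl:sums}, we get
\[\frac{14}5|H|\le\left(2k+\frac k8+\frac{8k+78}{25}\right)\binom n2.\]
Since $k=t-1$, this says that $|H|\le\frac{489t+135}{560}\binom n2\le\frac{7t+2}8\binom n2$. Theorem \ref{thm:upper} follows.

\section{Proof of Theorem \ref{thm:lower}: constructions of triple systems}

\subsection{Packing a fixed hypergraph}

For a $3$-graph $F$, let $\partial F$ be the set of pairs contained in a hyperedge, and let $\Lambda F$ be the set of pairs with a non-empty common link. These are the two sets of pairs counted in \cite{Zhang}. The next lemma extends the Steiner system construction of \cite{Furedi,MV}.

\begin{lemma}\label{lem:pack}
If $F$ is a non-empty $K_{2,t}^{(3)}$-free $3$-graph, then $g(t)\ge|F|/\max\{|\partial F|,|\Lambda F|\}$.
\end{lemma}

\begin{proof}
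Let $M=\max\{|\partial F|,|\Lambda F|\}$. Label the pairs of vertices of $F$ by $0,\dots,M-1$ so that the labeling is injective on $\partial F$ and injective on $\Lambda F$. (To do so, label $\partial F\cap\Lambda F$ first.) Let $p\equiv1\pmod{2M}$ be a prime, and let $C_0,\dots,C_{M-1}$ be the cosets of the subgroup $C_0$ of index $M$ in $\F_p^*$. Note that $-1\in C_0$.

A theorem of Wilson \cite{Wilson} states that, if $p$ is large in terms of $M$ and $|V(F)|$, then for any such labeling there is a map $\phi:V(F)\to\F_p$ with $\phi(u)-\phi(v)\in C_i$ whenever $uv$ has label $i$.

Consider the maps $\alpha\phi+\beta$, where $\beta\in\F_p$ and $\alpha$ runs over representatives of $C_0/\{\pm1\}$. They give $\binom p2/M$ copies of $F$. The images of a pair with label $i$ under these maps are distinct, and their differences lie in $C_i$. So the sets $\partial F'$ of the copies $F'$ are pairwise disjoint, and so are the sets $\Lambda F'$.

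Let $H$ be the union of the copies. If $axy,bxy\in H$, then these hyperedges share a pair, so they lie in the same copy $F'$, and $ab\in\Lambda F'$. Hence every common link of $H$ comes from a single copy. Thus $H$ is $K_{2,t}^{(3)}$-free, and $|H|=|F|\binom p2/M$. Now let $p\to\infty$.
\end{proof}

We apply the lemma to $3$-graphs of the following kind. Given disjoint sets $X,Y$ and subsets $Y_x\subseteq Y$ for $x\in X$, their \emph{cone system} consists of the triples $xyz$ with $x\in X$ and $y,z\in Y_x$. The common link of $x,x'\in X$ is the complete graph on $Y_x\cap Y_{x'}$. The common link of $y,z\in Y$ is covered by the vertices $x$ with $y,z\in Y_x$. All other common links are empty. So a cone system is $K_{2,t}^{(3)}$-free provided that
\begin{equation}\label{eq:cone}
\text{each pair lies in at most $t-1$ sets $Y_x$, and }|Y_x\cap Y_{x'}|\le2t-1\text{ for }x\ne x'.
\end{equation}

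\subsection{A construction for every $t\ge3$}

Let $k=t-1\ge2$, let $q\le2t-1$ be a prime power, and let $Y=(\F_q^m)^{\otimes k}$ with $m\ge2$. A \emph{fiber} is a subspace
\[w_1\otimes\dots\otimes w_{i-1}\otimes\F_q^m\otimes w_{i+1}\otimes\dots\otimes w_k\]
with all $w_j$ non-zero. A non-zero pure tensor determines its factors up to scalars. Consequently it lies in exactly $k$ fibers, and two distinct fibers meet in dimension at most $1$.

Let the sets $Y_x$ be all cosets of all fibers, and let $F$ be their cone system. A pair in $Y$ lies in $k$ of the sets if its difference is a pure tensor, and in none otherwise. Two of the sets share $0$, $1$ or $q$ points. So \eqref{eq:cone} holds.

Let $N$ be the number of pairs whose difference is a pure tensor. Double counting gives $|F|=|X|\binom{q^m}2=kN$ and
\[|\partial F|=N+|X|q^m=N+\frac{2kN}{q^m-1},\qquad|\Lambda F|\le N+N\binom k2\Big/\binom q2.\]
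Applying Lemma \ref{lem:pack} and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:tensor}
g(t)\ge\frac{t-1}{1+\binom{t-1}2/\binom q2}.
\end{equation}
The right side exceeds $(2t-1)/3$ exactly when $q(q-1)>(t-1)(2t-1)$, and this holds if $q\ge3t/2$. So we need a prime power in $[3t/2,2t-1]$. For $3\le t\le16$, one of $5,7,9,13,17,23,31$ works. For $t\ge17$ we use Nagura's theorem \cite{Nagura} that there is a prime between $x$ and $6x/5$ for all $x\ge25$. This proves the first part of Theorem \ref{thm:lower}.

\subsection{A construction for large $t$}

Put $u=t-t^{2/3}$, $N=t^2$ and $p=\sqrt{u/N}=o(1)$. We define two random $3$-graphs, making all choices independently. Each involves $O(t^4)$ conditions on binomial variables, and by Chernoff's inequality each condition fails with probability $\exp(-\Omega(t^{1/3}))$. So for large $t$ we may assume that all of them hold.

For $F_1$, take $|X|=N$ and $|Y|=2N$, put each vertex of $Y$ in $Y_x$ with probability $p$, and form the cone system. The two quantities in \eqref{eq:cone} have means $u$ and $2u$, so we may assume \eqref{eq:cone}. We may also assume that $|Y_x|=(2+o(1))Np$ for all $x$. Then $F_1$ is $K_{2,t}^{(3)}$-free, and
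\[|F_1|=(2+o(1))tN^2,\qquad|\partial F_1|\le(2+o(1))N^2,\qquad|\Lambda F_1|\le\tfrac52N^2.\]

For $F_2$, take disjoint sets $A,B_1,\dots,B_4,X_1,\dots,X_4$ with $|A|=4N$, $|B_i|=2N$ and $|X_i|=N$. For $x\in X_i$, put each vertex of $A$ in $A_x$ with probability $p/2$, and each vertex of $B_i$ in $B_x$ with probability $p$. The hyperedges are the triples $xab$ with $a\in A_x$ and $b\in B_x$.

A non-empty common link belongs to a pair inside $A$, some $B_i$, or some $X_i$. It is covered, respectively, by
\[\{x:a,a'\in A_x\},\qquad\{x:b,b'\in B_x\},\qquad A_x\cap A_{x'}.\]
Each of these sets has expected size $u$, so we may assume that all have size at most $t-1$. We may also assume that every $A_x$ and $B_x$ has size $(2+o(1))Np$. Then $F_2$ is $K_{2,t}^{(3)}$-free, and
\[|F_2|=(16+o(1))tN^2,\qquad|\partial F_2|\le(32+o(1))N^2,\qquad|\Lambda F_2|\le18N^2.\]

Let $F$ be the disjoint union of $F_2$ and $28$ copies of $F_1$. Then $|F|=(72+o(1))tN^2$, while $|\partial F|$ and $|\Lambda F|$ are both at most $(88+o(1))N^2$. Lemma \ref{lem:pack} gives $g(t)\ge(9/11-o(1))t$, which completes the proof of Theorem \ref{thm:lower}.

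\section{Proof of Theorem \ref{thm:odd}: odd uniformity}

Let $r\ge5$ be odd, and let $H$ be a $K_{2,t}^{(r)}$-free $r$-graph on $n$ vertices. Put $\tau=(r-1)(t-1)$. Let $T(a,b)=T(b,a)$ be the vertex set of a maximal matching in $L(a,b)$. It meets every member of $L(a,b)$ and has size at most $\tau$. For distinct vertices $a,x$, let
\[J(a,x)=\{b:x\in T(a,b)\},\qquad\ell(a,x)=|J(a,x)|.\]
For every vertex $a$, and every $E\in H$ containing $a$, we have
\begin{equation}\label{eq:ell}
\sum_x\ell(a,x)\le\tau n,\qquad d(E-a)\le1+(r-1)\max_{x\in E-a}\ell(a,x).
\end{equation}
Let $\ell(E)$ be the maximum of $\ell(a,x)$ over distinct $a,x\in E$.

We first discard the hyperedges with large $\ell(E)$. After some further cleaning, each remaining hyperedge carries a map to itself with no fixed point, which cannot be an involution because $r$ is odd. Parity obstructions of this kind were found for $s\ge3$ in \cite{BGJS,MY}.

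\subsection{Removing heavy hyperedges}

Put $\eta=1/(5r^2\tau^3)$ and $K=r\tau^2/\eta^2$. Call $E\in H$ \emph{heavy} if $\ell(E)>K$.

\begin{lemma}\label{lem:heavy}
There are at most $3n^{r-1}$ heavy hyperedges.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the digraph of pairs $(u,v)$ with $\ell(u,v)\ge K/(r\tau)$. By \eqref{eq:ell}, its out-degrees are at most $\eta^2n$. So the set $P$ of vertices with in-degree above $\eta n$ has size at most $\eta n$.

An \emph{arrow} of a heavy hyperedge $E$ is an ordered pair $(u,v)$ in $E$ with $\ell(u,v)\ge\ell(E)/(r\tau)$. Such a pair lies in $\Gamma$. By \eqref{eq:ell}, every $(r-1)$-subset $e$ of $E$ has $d(e)\le r\ell(E)\le r^2\tau\ell(u,v)$.

Say that a heavy $E$ is of the \emph{first type} if it has an arrow $(u,v)$ and a vertex $w\notin\{u,v\}$ satisfying one of the following:
\begin{enumerate}
\item[(i)] $w$ is an out-neighbor in $\Gamma$ of a vertex of $E$;
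\item[(ii)] $v\notin P$ and $(w,v)\in\Gamma$;
\item[(iii)] $v\in P$ and $w\in T(v,v')$ for some $v'\in P\setminus\{v\}$.
\end{enumerate}
Since $r-3\ge2$, there is an $(r-3)$-set $Z\subseteq E\setminus\{u,v\}$ such that $Z\cup\{u,v\}$ contains $w$ and, in case (i), its in-neighbor. Given $(u,v)$, the number of possible sets $Z$ is at most $(3\eta^2+\eta+\tau\eta)n^{r-3}\le5\tau\eta n^{r-3}$. The last vertex of $E$ then has at most $r^2\tau\ell(u,v)$ choices. Summing over $(u,v)$, at most $5r^2\tau^3\eta n^{r-1}=n^{r-1}$ hyperedges are of the first type.

Say that a heavy $E$ is of the \emph{second type} if it has distinct vertices $a,x,y$ with $d(E-y)\le\ell(a,x)/\tau$. There are at most $\sum_{(a,x)}n^{r-3}\ell(a,x)/\tau\le n^{r-1}$ such hyperedges.

Now let $E$ be heavy and of neither type, and choose $a,x\in E$ with $\ell(a,x)=\ell(E)$. Each $y\in E\setminus\{a,x\}$ has $d(E-y)>\ell(E)/\tau>1$, so by \eqref{eq:ell} there is an arrow $(y,y^*)$ of $E$. If $y^*\notin\{a,x\}$, then (i) holds for the arrow $(a,x)$ and $w=y^*$. If $y^*=a$, then (i) holds for the arrow $(y,a)$ and $w=x$. Hence $(y,x)$ is an arrow for every $y\in E-x$. As (ii) fails, $x\in P$.

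Suppose that $N(E-x)$ contains another vertex $x'\in P$. Then some $w\in E-x$ lies in $T(x,x')$, and (iii) holds for any arrow $(u,x)$ with $u\ne w$. This is impossible, so $x$ is the only vertex of $P$ in $N(E-x)$. Thus $E-x$ determines $E$, and at most $n^{r-1}$ heavy hyperedges are of neither type.
\end{proof}

\subsection{The upper bound}

For a vertex set $U$, let $U^+$ be the union of $U$, the sets $T(a,b)$ with $a,b\in U$, and the sets $J(a,x)$ with $a,x\in U$ and $\ell(a,x)\le K$. Write $\langle U\rangle=U^{+++}$. If $|U|\le3$, then $|\langle U\rangle|=O_{r,t}(1)$.

Call a non-heavy hyperedge $E$ \emph{degenerate} if $z\in\langle U\rangle$ for some $z\in E$ and some $U\subseteq E-z$ with $|U|\le3$. By enlarging $U$ we may take $|U|=3$. Choose $U$, then $z$, then $r-5$ further vertices. By \eqref{eq:ell}, the last vertex has at most $rK$ choices. So there are $O_{r,t}(n^{r-2})$ degenerate hyperedges.

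Delete all heavy and all degenerate hyperedges, and let $h=\lceil\sqrt\tau\rceil$. As long as some $(r-1)$-set lies in between $1$ and $h$ hyperedges, delete these too. Call the result $H'$. Then
\begin{equation}\label{eq:clean}
|H|\le|H'|+(3+h+o(1))n^{r-1}.
\end{equation}
Write $N'$ for neighborhoods in $H'$. Every non-empty $N'(e)$ has more than $h$ elements.

\begin{claim}\label{cl:omega}
If $N'(e)\ne\emptyset$, then there is a vertex $\omega(e)\in e$ such that $T(a,b)\cap e=\{\omega(e)\}$ for all distinct $a,b\in N'(e)$.
\end{claim}

\begin{proof}
Each set $T(a,b)\cap e$ is non-empty. It therefore suffices to rule out vertices $a,b,c\in N'(e)$, with $b,c\ne a$, and distinct $x,y\in e$ such that $x\in T(a,b)$ and $y\in T(a,c)$. Suppose they exist. Then $b\in J(a,x)$ and $c\in J(a,y)$. Recall that $\ell\le K$ on every pair inside a hyperedge of $H'$.

If $b=c$, then $y\in\langle\{a,x\}\rangle$. Otherwise pick $z\in T(b,c)\cap e$. If $z\notin\{x,y\}$, then $z\in\langle\{a,x,y\}\rangle$. If $z=x$, then $c\in J(b,x)$, and again $y\in\langle\{a,x\}\rangle$. The case $z=y$ is symmetric. In all cases $e\cup\{a\}$ is degenerate, a contradiction.
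\end{proof}

For $E\in H'$, the map $a\mapsto\omega(E-a)$ on $E$ has no fixed point. Since $r$ is odd, it is not an involution. So $E$ has distinct vertices $a,x,y$ with
\begin{equation}\label{eq:path}
\omega(E-a)=x,\qquad\omega(E-x)=y.
\end{equation}
Fix $x$, $y$ and an $(r-3)$-set $Z$. Let $A$ be the set of vertices $a$ for which $E=Z\cup\{a,x,y\}$ lies in $H'$ and satisfies \eqref{eq:path}.

\begin{claim}\label{cl:A}
We have $|A|\le\ell(x,y)/h$.
\end{claim}

\begin{proof}
For $a\in A$, let $X_a=N'(Z\cup\{a,y\})\setminus\{x\}$. Then $|X_a|\ge h$, and $X_a\subseteq J(x,y)$ by \eqref{eq:path}. We show that these sets are pairwise disjoint.

Suppose that $x'\in X_a\cap X_{a'}$ with $a\ne a'$. Then $T(a,a')$ meets $Z\cup\{x',y\}$. By Claim \ref{cl:omega} it meets $Z\cup\{x,y\}$ in $x$ alone, so $x'\in T(a,a')$. We now have $a'\in J(a,x)$, $x'\in T(a,a')$ and $y\in T(x,x')$. Hence $y\in\langle\{a,x\}\rangle$, and $Z\cup\{a,x,y\}$ is degenerate, a contradiction.
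\end{proof}

Summing Claim \ref{cl:A} over $x,y,Z$ and using \eqref{eq:ell}, we get $|H'|\le\tau n^{r-1}/h$. With \eqref{eq:clean} this gives $|H|\le(2\sqrt\tau+4+o(1))n^{r-1}$, which proves the upper bound in Theorem \ref{thm:odd}.

\subsection{The lower bound}

For $t\le16$ we use the hyperedges through one vertex. Let $t\ge17$, let $d$ be the largest power of $2$ with $4d^2<t$, and put $q=d^2$. Then $d-1\ge\sqrt t/8$. As in the construction of \cite{BGJS} for even $r$, we group coordinates into pairs. The three coordinates left over are handled by a Baer subplane.

Split an affine basis of $\F_q^{r-1}$ into one triple and $(r-3)/2$ pairs. These span a plane, which we identify with $\F_q^2$, and $(r-3)/2$ lines. Fix $\theta\in\F_q\setminus\F_d$. Let $F$ be the set of tuples $u=(u_1,\dots,u_r)$ such that $u_{2j+2},u_{2j+3}$ are distinct points of the $j$th line for each $j$, and
\[u_1=(\theta,f(\theta)),\qquad u_2=(\theta,\beta),\qquad u_3=(s,f(s)).\]
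Here $f$ is a polynomial over $\F_d$ of degree at most $1$, $s\in\F_d$, and $\beta\in\F_q\setminus\{f(\theta)\}$. Each tuple is affinely independent. Let $(\pi(1),\pi(2),\dots,\pi(r))=(2,1,1,5,4,\dots,r,r-1)$.

\begin{claim}\label{cl:gadget}
Let $u\in F$ and $1\le i\le r$. At least $d-1$ tuples $u'\in F$, counting $u$, agree with $u$ outside coordinate $i$. For each of them, $u_i'$ is on the line through $u_i$ and $u_{\pi(i)}$.
\end{claim}

\begin{proof}
This is clear for $i=2$ and for $i\ge4$. Note that $f(\theta)$ determines $f$. For $i=3$ there are $d$ choices of $s$, and all resulting points lie with $u_1$ on the graph of $f$. For $i=1$ there are $d$ polynomials whose graph contains $u_3$, and at most one of them has value $\beta$ at $\theta$. All resulting points have first coordinate $\theta$, as does $u_2$.
\end{proof}

Given a large $n$, choose $m$ with $q^m\le n/r<q^{m+1}$, and put $V=\F_q^m$. There are at least $|V|^r/2$ injective affine maps $\phi:\F_q^{r-1}\to V$. Select each independently with probability $\rho=(d-1)/(2r|F||V|)$. For a selected $\phi$ and $u\in F$, \emph{keep} the tuple $\phi(u)$ unless it agrees in at least $r-1$ coordinates with $\phi'(u')$, for some other selected $\phi'$ and some $u'\in F$.

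By Claim \ref{cl:gadget}, deleting a given coordinate from the tuples of $F$ leaves at most $|F|/(d-1)$ different tuples. Prescribing the image of one of these leaves at most $|V|$ choices of $\phi'$. So once $\phi$ is selected, $\phi(u)$ is kept with probability at least $1-\rho r|F||V|/(d-1)=1/2$. The kept tuples are distinct, and we can fix an outcome in which their number is at least
\[\frac14\rho|F||V|^r=\frac{d-1}{8r}|V|^{r-1}.\]

It remains to enlarge the vertex set to order $n$. Let $N=\lfloor n/(r|V|)\rfloor$, so that $1\le N<q$ and $N|V|\ge n/(2r)$. Fix a generator $\xi$ of $\F_q^*$, and define $\kappa:\F_q^*\to\Z_N$ by $\kappa(\xi^j)=\lfloor Nj/(q-1)\rfloor\bmod N$. Each value is taken at most $2q/N$ times, and
\begin{equation}\label{eq:kappa}
\kappa(\lambda\mu)-\kappa(\mu)\in\{\kappa(\lambda),\kappa(\lambda)+1\}\qquad\text{for all }\lambda,\mu\in\F_q^*.
\end{equation}
For $u\in F$, let $\Delta(u)\ne0$ be the determinant of the matrix with columns $(1,u_i)$.

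Let $H$ be the $r$-partite $r$-graph whose parts are copies of $V\times\Z_N$, and whose hyperedges are the tuples $((v_1,\alpha_1),\dots,(v_r,\alpha_r))$ such that $v=\phi(u)$ is kept and $\sum_i\alpha_i=\kappa(\Delta(u))$. It has at most $n$ vertices, and
\[|H|\ge\frac{d-1}{8r}(N|V|)^{r-1}\ge\frac{\sqrt t}{64r}\left(\frac n{2r}\right)^{r-1}.\]

To see that $H$ is $K_{2,t}^{(r)}$-free, consider two vertices with a non-empty common link. They lie in one part, so we may call them $(v_i,\alpha_i)$ and $(v_i',\alpha_i')$. Each member of their common link comes from kept tuples $v$ and $v'$ that agree outside coordinate $i$. These tuples are different, since otherwise $\alpha_i=\alpha_i'$ as well. By the rule for keeping tuples, $v=\phi(u)$ and $v'=\phi(u')$ with the same $\phi$.

Put $j=\pi(i)$. By Claim \ref{cl:gadget}, $u_i'=u_j+\lambda(u_i-u_j)$ for some $\lambda\notin\{0,1\}$. Therefore
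\[\Delta(u')=\lambda\Delta(u)\qquad\text{and}\qquad v_j=\frac{v_i'-\lambda v_i}{1-\lambda}.\]
By \eqref{eq:kappa}, $\alpha_i'-\alpha_i$ equals $\kappa(\lambda)$ or $\kappa(\lambda)+1$. This leaves at most $4q/N$ possibilities for $\lambda$, hence for $v_j$, and there are $N$ possibilities for $\alpha_j$. So the common link is covered by at most $4q<t$ vertices. This completes the proof of Theorem \ref{thm:odd}.

\section{Concluding remarks}

Together with \cite{MV,BGJS}, Theorem \ref{thm:odd} gives the order of $\ex(n,K_{2,t}^{(r)})$ in both $t$ and $n$ for every $r\ge3$ and large $n$. It is $tn^{r-1}$ if $r=3$ or $r$ is even, and $\sqrt t\,n^{r-1}$ otherwise. The assumption $r\ge5$ enters in Lemma \ref{lem:heavy} and in the count of degenerate hyperedges.

The value of $g(t)$ is still unknown for every $t\ge3$. In the first open case, \eqref{eq:tensor} with $q=5$ gives $g(3)\ge20/11$, compared with $5/3$ from \eqref{eq:MV}. Theorem \ref{thm:upper} is aimed at large $t$, and for $t=2$ it is weaker than the bounds of \cite{PV,Zhang}. We have not optimized the parameters behind $9/11$ and $7/8$, and we do not expect either constant to be exact.

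\begin{question}
Does $g(t)/t$ converge as $t\to\infty$? If so, what is the limit?
\end{question}

\end{document}
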